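\documentclass[12pt,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{On the Degrees of Freedom of Interference Networks with Coded Transmitter Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interference network with $M$ transmitters and $K$ receivers is studied, in which each transmitter caches a fraction $\mu$ of a library before the demands and the channel are known. Its sum degrees of freedom (DoF) have been known only within a factor of two. For $M=K$ large, the best known schemes achieve about $K/(2-\mu)$, against an outer bound of about $K$. It is shown that a sum DoF of $\min\{K,M+1-\lceil 1/\mu\rceil\}$ is achievable for almost all constant channels. This closes the factor of two whenever $\mu M\to\infty$, so that even vanishing caches give asymptotically the DoF of full cooperation.

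Moreover, the tradeoff is determined exactly in three cases. For $M\ge K$, the smallest cache that gives $K$ DoF is $\mu=1/(M-K+1)$. For $K=2$, the whole tradeoff is found. For $M=K$ and $\mu\ge 1/2$, the sum DoF is $K(K-1)/(K-\mu)$.

The schemes use real interference alignment inside the caches. Files are stored as polynomials in formal variables, and functions of the channel gains are substituted for these variables at delivery. All results hold for real and for complex channels.
\end{abstract}

\begin{IEEEkeywords}
Cache-Aided Interference Network, Coded Placement, Interference Alignment, Zero-Forcing, Diophantine Approximation.
\end{IEEEkeywords}

\section{Introduction}
We study a network of $M$ transmitters and $K$ receivers, all with one antenna, described by
\begin{equation}\label{eq:model}
y_k[\tau]=\sum_{s=1}^{M}h_{ks}\,x_s[\tau]+z_k[\tau],\qquad k=1,\ldots,K.
\end{equation}
The matrix $\bH=(h_{ks})$ is real and constant, the noise samples are i.i.d.\ $\mathcal{N}(0,1)$, and each transmitter has average power at most $P$. A library holds $N$ independent uniform files $W_1,\ldots,W_N$ of $F$ bits each.

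In the \emph{placement} phase, transmitter $s$ stores $Z_s$, an arbitrary function of the library with at most $\mu NF$ bits, where $1/M\le\mu\le1$. The placement may depend on $P$, but not on $\bH$ or on the demands. In the \emph{delivery} phase, each receiver demands one file, and all nodes learn $\bH$ and the demands. Transmitter $s$ then sends $T$ symbols computed from $Z_s$.

We call $\delta$ achievable if, for every $N$, there is a family of codes indexed by $(P,F)$ with the following two properties for almost all $\bH$. For all large $P$, the error probability under the worst demands vanishes as $F\to\infty$. In addition,
\begin{equation}\label{eq:ndt}
\limsup_{P\to\infty}\ \limsup_{F\to\infty}\ \frac{T\cdot\frac12\log P}{F}\le\delta ,
\end{equation}
with logarithms to base two. The infimum $\delta^*(\mu)$ of the achievable values is the normalized delivery time, and $d(\mu)=K/\delta^*(\mu)$ is the sum DoF. Splitting the files between two schemes, known as memory sharing, shows that $\delta^*$ is convex.

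The two ends of the tradeoff are well understood. At $\mu=1$, the transmitters cooperate fully and zero-forcing gives $d=\min\{M,K\}$. At $\mu=1/M$, they can store disjoint parts of each file. The network is then an X channel, and interference alignment gives $\delta=(M+K-1)/M$~\cite{CJX,real,compound}. When $M=K$ is large, these two ends differ by a factor of two.

The problem of finding the curve between them was introduced in~\cite{MN}, where $d=18/7$ is achieved for $M=K=3$ and $\mu=2/3$. In~\cite{STS}, a lower bound on $\delta^*$ is proven for placements that do not mix different files. It determines $\delta^*$ within a factor of two, and it is shown to be tight at the two ends, for $M=K=2$, and for $M=K=3$ with $\mu\ge2/3$. In~\cite{NMA}, zero-forcing among the transmitters that share a subfile is shown to give $\min\{\mu M,K\}$ DoF. In~\cite{XTL}, zero-forcing is combined with alignment for general $M$ and $K$, and for $M=K$ the lower bound is met when $\mu\ge1-1/K$. The works~\cite{NMA,XTL,HND} also treat receiver caches, within constant factors.

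To our knowledge, the factor of two has remained open. For $M=K\to\infty$ and fixed $\mu$, the above schemes give at best $\delta\to2-\mu$, which is just memory sharing between the two ends. The lower bound tends to $1$. All of these schemes store uncoded subfiles. Zero-forcing a subfile at $j$ receivers then requires $j+1$ copies of it.

Our starting point is the scheme of~\cite{compound} for the finite-state compound broadcast channel, which builds on~\cite{CJ,real} (see also~\cite{GJW}). There, integer symbols are modulated on a box of monomials in the channel gains. Multiplication by any of these gains leaves the box almost unchanged, so many streams overlap whatever the channel state is. A theorem on Diophantine approximation separates the streams that do not overlap. We apply this idea to the contents of the caches. A signal that cancels many streams takes no more memory than one stream, and it can be stored before the channel is known.

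Computing with the coefficients of such polynomials has been used for compute-and-forward~\cite{NW}, for two-hop networks~\cite{SA}, and for cooperation over backhaul links~\cite{NMC}. Monomial alignment has also been used for the repair of storage codes~\cite{CJMRS} and for linear computation broadcast~\cite{YJ}. What is new here is a single placement that zero-forces for almost every channel and for every demand.

\section{Main Contributions}

\begin{thm}\label{thm:ach}
For every integer $\ell$ with $1\le\ell\le\min\{M,K\}$,
\[
\delta^*\!\left(\frac{1}{M-\ell+1}\right)\le\frac{K}{\ell}.
\]
Consequently, $d(\mu)\ge\min\{K,\;M+1-\lceil1/\mu\rceil\}$.
\end{thm}

The second statement follows by taking $\ell=\min\{K,M+1-\lceil1/\mu\rceil\}$. In words, small caches cost only $\lceil 1/\mu\rceil-1$ of the $M$ transmit antennas, and the others act as if they cooperated fully.

\begin{thm}\label{thm:large}
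For all $M$, $K$ and $\mu$,
\begin{equation}\label{eq:large}
\Big(1-\frac{1}{\mu M}\Big)\min\{M,K\}<d(\mu)\le\min\{M,K\}.
\end{equation}
If $M=K\ge2$, then
\begin{equation}\label{eq:loss}
\frac{1-\mu^2}{4\mu}\le K-d(\mu)<\frac1\mu .
\end{equation}
\end{thm}

This settles the DoF of large networks to first order: $d(\mu)/\min\{M,K\}\to1$ whenever $\mu M\to\infty$. For $M=K$, the loss against full cooperation does not grow with $K$. For example, when $M=K=100$ and $\mu=0.1$, the earlier schemes give about $53$ DoF, while the optimum lies between $91$ and $97.6$.

\begin{thm}\label{thm:thr}
Let $M\ge K\ge2$. Then $d(\mu)=K$ if and only if $\mu\ge\frac{1}{M-K+1}$. If the caches may hold only uncoded bits, $K$ DoF require $\mu\ge K/M$. For $K=2$,
\[
\delta^*(\mu)=\max\{1,\;2-(M-1)\mu\}.
\]
\end{thm}

Coding in the caches is therefore necessary, and its gain is unbounded. With $M=2K$, it lowers the cache size needed for $K$ DoF from $1/2$ to $1/(K+1)$.

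\begin{thm}\label{thm:half}
If $M=K\ge2$ and $1/2\le\mu\le1$, then $\delta^*(\mu)=\dfrac{K-\mu}{K-1}$.
\end{thm}

The range known before, $\mu\ge1-1/K$, shrinks to a point as $K$ grows. In the three-user network of~\cite{MN}, the delivery time at $\mu=1/2$ drops from $17/12$ to the optimal value $5/4$.

\textbf{Remark:} We do not determine the whole curve for all $M$ and $K$. A gap remains in general when $\mu M$ is bounded, and for small $\mu$ the two sides of~\eqref{eq:loss} differ by a factor of about four. As usual with real alignment, the gains appear only at very high power. We give the proofs for real channels and treat complex channels in Section~\ref{sec:complex}.

\section{Alignment Inside the Caches: Achievable Scheme for Theorem~\ref{thm:ach}}\label{sec:one}
We first describe the idea for $M=3$, $K=2$ and $\mu=1/2$. Suppose that transmitters $1$ and $2$ send two streams $a_1$ and $a_2$ to receiver $1$. To hide them from receiver $2$, transmitter $3$ must send $\gamma_1a_1+\gamma_2a_2$, where $\gamma_i=-h_{2i}/h_{23}$. Since the $\gamma_i$ are unknown at placement, it seems that transmitter $3$ has to store both streams.

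Now let $a_1$ and $a_2$ be integer polynomials in two formal variables $t_1,t_2$, of degree less than $n$ in each. Together they carry $2n^2$ integers. The polynomial $t_1a_1+t_2a_2$ has at most $(n+1)^2$ coefficients, and it does not depend on the channel. Transmitter $3$ stores it. At delivery, all three transmitters substitute $t_i=\gamma_i$, and receiver $2$ hears nothing. If the same file is demanded by receiver $2$, they substitute $t_i=-h_{1i}/h_{13}$ instead.

We now give the general scheme. We write $\cB_n$ for the set of monomials in $\nu$ formal variables in which every exponent is less than $n$, so $|\cB_n|=n^\nu$. A \emph{stream} is a polynomial with monomials in $\cB_n$ and coefficients in $\{0,\ldots,Q-1\}$.

\subsection{Choosing $Q$ and $\lambda$}
Both of our schemes rely on the following published result.

\begin{lem}[\cite{KM}]\label{lem:km}
Let $f_1,\ldots,f_L$, $L\ge2$, be rational functions on $\mathbb{R}^m$ that are linearly independent over $\mathbb{R}$. For almost all $w\in\mathbb{R}^m$ and every $\epsilon>0$, there is $c>0$ such that
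\[
\Big|\sum_{i=1}^{L}q_if_i(w)\Big|\ge c\,\big(\max_i|q_i|\big)^{-(L-1)-\epsilon}
\qquad\text{for all } q\in\mathbb{Z}^L\setminus\{0\}.
\]
\end{lem}

This is the extremality of nondegenerate analytic maps, applied to $(f_1/f_L,\ldots,f_{L-1}/f_L)$. The finitely many exceptional $q$ are absorbed into $c$, since a nonzero rational function vanishes only on a null set.

Fix $\epsilon\in(0,1/3)$ and integers $L\ge 2$ and $1\le L_0\le L$, and put
\begin{equation}\label{eq:Q}
Q=\big\lfloor P^{1/(2L+4\epsilon)}\big\rfloor .
\end{equation}
A \emph{block} is a list of $L_0$ integers from $\{0,\ldots,Q-1\}$. Data are first encoded into sequences of $T_0$ blocks by an outer code with Hamming distance greater than $2\epsilon T_0$. A ball of radius $2\epsilon T_0$ contains at most $2^{T_0}Q^{2\epsilon L_0T_0}$ sequences. Hence, for large $P$, a greedy choice gives a code that carries
\begin{equation}\label{eq:bits}
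(1-3\epsilon)L_0\log Q
\end{equation}
bits per block. Neither $Q$ nor the outer code depends on $\bH$.

\begin{lem}\label{lem:dec}
Let $f_1,\ldots,f_L$ and $w$ satisfy the conclusion of Lemma~\ref{lem:km}, and let $C$ be independent of $P$. Suppose that in each channel use, transmitter $s$ sends $\lambda\xi_s$, where $|\xi_s|\le CQ$ and $\lambda=\sqrt P/(CQ)$. Suppose that a receiver observes
\[
\lambda\sum_{i=1}^{L}q_if_i(w)+z,
\]
where the $q_i$ are integers with $|q_i|\le CQ$, and $L_0$ of them form its block. Then, for all large $P$, the receiver decodes the outer code with vanishing error probability as $T_0\to\infty$. It thereby obtains $(1-3\epsilon)L_0/(L+2\epsilon)$ DoF.
\end{lem}

\begin{IEEEproof}
The power constraint holds by the choice of $\lambda$. By~\eqref{eq:Q}, $\sqrt P\ge Q^{L+2\epsilon}$. So two different vectors $q$ give noiseless outputs at distance at least
\[
\lambda c\,(2CQ)^{-(L-1)-\epsilon}=c'\sqrt P\,Q^{-L-\epsilon}\ge c'Q^{\epsilon},
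\]
with $c'>0$ independent of $P$. Nearest-point detection can fail only if $|z|\ge c'Q^\epsilon/2$. These events are independent over time and have probability less than $\epsilon/2$ for large $P$. By the law of large numbers, at most $\epsilon T_0$ blocks are wrong with probability tending to one, and the outer code corrects them. The DoF follow from~\eqref{eq:Q} and~\eqref{eq:bits}.
\end{IEEEproof}

\subsection{Encoding and Placement}
If $\ell=M$, then $\mu=1$ and ordinary zero-forcing to $M$ receivers at a time proves the theorem. If $\ell=1$, we store disjoint parts of each file and use one link at a time, which gives $(\mu,\delta)=(1/M,K)$. So assume $2\le\ell\le M-1$, and put $r=M-\ell+1$.

We use $\nu=r(\ell-1)$ formal variables $t_{si}$, where $r<s\le M$ and $1\le i\le r$. Let $L=L_0=rn^\nu$. Each file is cut into $\ell$ segments of equal size, and each segment is encoded by the outer code. Each block is read as $r$ streams $a_1,\ldots,a_r$. For every block of every file, transmitter $s$ stores the coefficients of
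\begin{equation}\label{eq:cache}
c_s=\begin{cases}a_s, & 1\le s\le r,\\[2pt] \sum_{i=1}^{r}t_{si}\,a_i, & r<s\le M.\end{cases}
\end{equation}
The $r$ terms of the sum are aligned: all their monomials lie in $\cB_{n+1}$. The coefficients of $c_s$ lie in $\{0,\ldots,rQ-1\}$. By~\eqref{eq:bits}, the cached fraction of the library is at most
\begin{equation}\label{eq:frac}
\frac{(n+1)^\nu\lceil\log(rQ)\rceil}{(1-3\epsilon)\,rn^\nu\log Q}
\ \longrightarrow\ \frac{(1+1/n)^\nu}{(1-3\epsilon)\,r}\qquad\text{as }P\to\infty .
\end{equation}

\subsection{Choosing the Modulation Pseudo-Vectors}
Delivery has $K$ phases. Phase $j$ serves the set $\cS=\{j,\ldots,j+\ell-1\}$ of receivers, with indices taken modulo $K$. Each receiver is served in $\ell$ phases and gets one segment of its file in each. Receivers outside $\cS$ ignore the phase.

Fix $k\in\cS$. Write the rows of $\bH$ indexed by $\cS\setminus\{k\}$ as $[\mathbf{A}_k\ \ \mathbf{C}_k]$, where $\mathbf{A}_k$ consists of the first $r$ columns. The matrix $\mathbf{C}_k$ is square of size $\ell-1$ and is invertible for almost all $\bH$. Define
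\[
\boldsymbol{\Gamma}^{(k)}=\big(\gamma^{(k)}_{si}\big)=-\mathbf{C}_k^{-1}\mathbf{A}_k,
\]
with rows indexed by $r<s\le M$. The pseudo-vectors for receiver $k$ are the values of the monomials of $\cB_n$ at $t_{si}=\gamma^{(k)}_{si}$.

Let $a_i^{(k)}$ and $c_s^{(k)}$ be the polynomials of the block that is currently due to receiver $k$. Transmitter $s$ sends
\begin{equation}\label{eq:tx}
x_s=\lambda\sum_{k\in\cS}c_s^{(k)}\big(\boldsymbol{\Gamma}^{(k)}\big).
\end{equation}
It can compute this from its own cache. The sum is at most $CQ$ in absolute value, with $C$ independent of $P$.

\subsection{Received Signals}
Let $\mathbf{a}^{(k)}\in\mathbb{R}^r$ have entries $a_i^{(k)}(\boldsymbol{\Gamma}^{(k)})$. By~\eqref{eq:cache}, the $k$th term of~\eqref{eq:tx} equals $\mathbf{a}^{(k)}$ on the first $r$ transmitters and $\boldsymbol{\Gamma}^{(k)}\mathbf{a}^{(k)}$ on the others. At the receivers in $\cS\setminus\{k\}$ it produces
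\[
\big(\mathbf{A}_k+\mathbf{C}_k\boldsymbol{\Gamma}^{(k)}\big)\mathbf{a}^{(k)}=\mathbf{0}.
\]
Thus receiver $k\in\cS$ sees no interference, and
\begin{equation}\label{eq:rx}
y_k=\lambda\sum_{i=1}^{r}\eta_i\,a_i^{(k)}\big(\boldsymbol{\Gamma}^{(k)}\big)+z_k,
\qquad \eta_i=h_{ki}+\sum_{s>r}h_{ks}\gamma^{(k)}_{si}.
\end{equation}
The $L$ integers of the block multiply the $L$ rational functions $\eta_i\,m(\boldsymbol{\Gamma}^{(k)})$ of $\bH$, where $1\le i\le r$ and $m\in\cB_n$.

These functions are linearly independent. To see this, fix the last $\ell-1$ columns of $\bH$ so that $\mathbf{C}_k$ is invertible. The map
\[
(\mathbf{A}_k,h_{k1},\ldots,h_{kr})\mapsto(\boldsymbol{\Gamma}^{(k)},\eta_1,\ldots,\eta_r)
\]
is then an invertible linear map. So the entries of $\boldsymbol{\Gamma}^{(k)}$ and the $\eta_i$ take all possible values, and our functions are distinct monomials in them.

\subsection{Performance Analysis}
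Apply Lemma~\ref{lem:dec} with $w=\bH$ to each of the finitely many pairs $(\cS,k)$. For almost all $\bH$, every receiver in $\cS$ obtains $(1-3\epsilon)L/(L+2\epsilon)$ DoF. There are $K$ phases, and a segment is a fraction $1/\ell$ of a file. Taking $n$ large and $\epsilon$ small, and using~\eqref{eq:frac}, we find that for every $\beta>0$ the delivery time $K/\ell+\beta$ is achievable with cache size $1/r+\beta$.

It remains to remove the excess in the cache size. Since $1/r>1/M$, we may send a fraction $\beta/(1/r+\beta-1/M)$ of every file by the scheme with $(\mu,\delta)=(1/M,K)$. The cache size is then exactly $1/r$, and the extra delivery time vanishes as $\beta\to0$. This proves Theorem~\ref{thm:ach}.

\section{Alignment at Both the Caches and the Receivers: Achievable Scheme for Theorem~\ref{thm:half}}\label{sec:two}
Let $M=K$. Since $\delta^*(1)\le1$, memory sharing reduces the achievability of Theorem~\ref{thm:half} to
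\begin{equation}\label{eq:goal}
\delta^*(1/2)\le\frac{2K-1}{2K-2}.
\end{equation}
For $K=2$ this is the X channel point, so assume $K\ge3$.

At $\mu=1/2$, the scheme of Section~\ref{sec:one} gives up one receiver in each phase. Here we keep that receiver by aligning all the interference it sees. Each receiver gets $2(K-1)$ desired streams, and its interference occupies the space of a single stream.

\subsection{Encoding and Placement}
We use $\nu=(K-1)(K-2)$ formal variables, of which $K-2$ are named $t_3,\ldots,t_K$. We also set $t_1=0$ and $t_2=1$. Let
\[
L_0=2(K-1)n^\nu,\qquad L=(2K-1)n^\nu .
\]
Each file is encoded by the outer code, and each block is read as $K-1$ pairs $(a,b)$ of streams. For every pair, transmitter $s$ stores the coefficients of
\begin{equation}\label{eq:cache2}
c_s=b+t_s\,a .
\end{equation}
The monomials of $c_s$ lie in $\cB_{n+1}$, and its coefficients lie in $\{0,\ldots,2Q-1\}$. As in~\eqref{eq:frac}, the cached fraction is at most a quantity that tends to $(1+1/n)^\nu/(2-6\epsilon)$.

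\subsection{Choosing the Modulation Pseudo-Vectors}
Let $\bH^{-1}=(g_{sk})$. For receivers $k\ne l$, define $u_{kl}$, $v_{kl}$ and $e^{(k,l)}_s$ by
\begin{equation}\label{eq:uv}
\frac{g_{sl}}{g_{sk}}=u_{kl}+v_{kl}\,e^{(k,l)}_s\quad(1\le s\le K),
\qquad e^{(k,l)}_1=0,\quad e^{(k,l)}_2=1 .
\end{equation}
The equations for $s=1,2$ determine $u_{kl}$ and $v_{kl}$, and the others determine $e^{(k,l)}_s$. All are rational functions of $\bH$.

For each $l$, let $E_l$ be the list of the $\nu$ quantities $e^{(k,l)}_s$ with $k\ne l$ and $s\ge3$. For each $k\ne l$, fix a bijection from the formal variables to $E_l$ that sends $t_s$ to $e^{(k,l)}_s$ for $s\ge3$. The set $\cB_n$ is invariant under permutations of the variables. Therefore all $K-1$ of these substitutions map it to the \emph{same} set $\cB_n(E_l)$ of pseudo-vectors.

Index the $K-1$ pairs in the block of receiver $k$ by $l\ne k$. Let $a_{kl}$, $b_{kl}$ and $c_{s,kl}$ be the real values of the polynomials of pair $l$ under the substitution for $(k,l)$. By~\eqref{eq:cache2},
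\[
c_{s,kl}=b_{kl}+e^{(k,l)}_s a_{kl}.
\]
With real constants $\theta_1,\ldots,\theta_K$ to be chosen below, transmitter $s$ sends
\begin{equation}\label{eq:tx2}
x_s=\lambda\sum_{l=1}^{K}\theta_l\sum_{k\ne l}g_{sk}\,v_{kl}\,c_{s,kl}.
\end{equation}

\subsection{Received Signals and Interference Alignment}
By~\eqref{eq:uv},
\[
g_{sk}\,v_{kl}\,c_{s,kl}=g_{sk}\big(v_{kl}b_{kl}-u_{kl}a_{kl}\big)+g_{sl}\,a_{kl}.
\]
So the term $(k,l)$ of~\eqref{eq:tx2} is a combination of columns $k$ and $l$ of $\bH^{-1}$, and only receivers $k$ and $l$ hear it. Hence
\begin{equation}\label{eq:rx2}
y_k=\lambda\sum_{l\ne k}\theta_l\big(v_{kl}b_{kl}-u_{kl}a_{kl}\big)+\lambda\,\theta_k\sum_{j\ne k}a_{jk}+z_k .
\end{equation}
The first sum contains the whole block of receiver $k$. The second is interference. All its terms use the pseudo-vectors $\cB_n(E_k)$, so it is a combination of only $n^\nu$ numbers, with integer coefficients less than $KQ$. The noiseless signal is thus $\lambda$ times an integer combination of the $L$ functions
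\begin{equation}\label{eq:list}
\theta_l\,v_{kl}\,m,\quad -\theta_l\,u_{kl}\,m\quad\big(l\ne k,\ m\in\cB_n(E_l)\big),
\qquad \theta_k\,m\quad\big(m\in\cB_n(E_k)\big).
\end{equation}

We claim that these are linearly independent as rational functions of $(\bH,\theta_1,\ldots,\theta_K)$. A linear relation splits into one relation for each $\theta_l$, so fix $l$. The entries of $\bH^{-1}$ are algebraically independent, and therefore so are the $K(K-1)$ ratios $g_{sj}^{-1}g_{sl}$ with $j\ne l$. For each $j$, equation~\eqref{eq:uv} is a birational change of variables from these ratios to
\[
\big(u_{jl},\,v_{jl},\,e_3^{(j,l)},\ldots,e_K^{(j,l)}\big).
\]
Hence the $u_{jl}$, the $v_{jl}$ and the entries of $E_l$ are algebraically independent. Up to sign, the functions in~\eqref{eq:list} that contain $\theta_l$ are $\theta_l$ times distinct monomials in them. This proves the claim.

\subsection{Performance Analysis}
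By Lemma~\ref{lem:km} and Fubini's theorem, for almost all $\bH$ there is a choice of $\theta_1,\ldots,\theta_K$ for which the conclusion of that lemma holds at all $K$ receivers. This choice is made at delivery and does not affect the placement. By Lemma~\ref{lem:dec}, all receivers simultaneously obtain $(1-3\epsilon)L_0/(L+2\epsilon)$ DoF. This tends to $(2K-2)/(2K-1)$ as $\epsilon\to0$.

For large $n$ and small $\epsilon$, the cache size is arbitrarily close to $1/2$. Since $1/2>1/K$, the excess is removed as at the end of Section~\ref{sec:one}. This proves~\eqref{eq:goal}.

\section{Outer Bounds: Converse for Theorems~\ref{thm:large}, \ref{thm:thr} and~\ref{thm:half}}
The next bound is due to~\cite{STS} for placements that do not mix files. To cover arbitrary placements, we repeat their argument over many demand vectors, as in the cut-set bound of~\cite{MN14}.

\begin{thm}\label{thm:conv}
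For every integer $\ell$ with $1\le\ell\le\min\{M,K\}$,
\begin{equation}\label{eq:conv}
\ell\,\delta^*(\mu)\ge K-(M-\ell)(K-\ell)\mu .
\end{equation}
\end{thm}

\begin{IEEEproof}
For $\ell=K$, this says that a receiver has at most one DoF. Let $\ell<K$, and take $N=\ell+q(K-\ell)$ for an integer $q\ge1$. Fix an $\bH$ whose square submatrices are all invertible. Below, $c$ denotes constants that depend only on $\bH$, and $o(F)$ refers to $F\to\infty$ with $P$ and $N$ fixed.

Consider $q$ demand vectors. In all of them, receivers $1,\ldots,\ell$ ask for $W_0=(W_1,\ldots,W_\ell)$. The other receivers ask for new files each time, so that every file is demanded. Run the $q$ deliveries with independent noise. In delivery $i$, let $Y_i$ be the outputs of receivers $1,\ldots,\ell$, and let $\tilde Y_i$ be the other outputs. Let $\cT$ be any set of $\ell$ transmitters, let $Z$ be the caches of the transmitters outside $\cT$, and let $W$ be the library.

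All inputs are functions of $W$. Fano's inequality, the chain rule, and the fact that conditioning reduces differential entropy give
\begin{align}
q(K-\ell)F&\le I\big(W;Z,Y_1,\ldots,Y_q,\tilde Y_1,\ldots,\tilde Y_q\mid W_0\big)+o(F)\nonumber\\
&\le H(Z)+\sum_{i=1}^{q}I(W;Y_i\mid W_0)+\sum_{i=1}^{q}I(W;\tilde Y_i\mid Z,Y_i)+o(F).\label{eq:chain}
\end{align}
Since $Y_i$ suffices to decode $W_0$,
\[
I(W;Y_i\mid W_0)=I(W;Y_i)-I(W_0;Y_i)\le \ell T\big(\tfrac12\log P+c\big)-\ell F+o(F).
\]
Given $Z$, the inputs outside $\cT$ are known. Subtracting them from $Y_i$ and inverting an $\ell\times\ell$ submatrix of $\bH$ gives the inputs in $\cT$, up to Gaussian noise whose covariance does not depend on $P$. The same then holds for $\tilde Y_i$, so $I(W;\tilde Y_i\mid Z,Y_i)\le cT$. Substituting into~\eqref{eq:chain},
\begin{equation}\label{eq:key}
qKF\le H(Z)+q\ell T\cdot\tfrac12\log P+qcT+o(F).
\end{equation}
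Now use $H(Z)\le(M-\ell)\mu NF$, divide by $qF$, and let $F\to\infty$ and then $P\to\infty$. Every achievable $\delta$ satisfies $K\le(M-\ell)\mu N/q+\ell\delta$. Finally, $N/q\to K-\ell$ as $q\to\infty$.
\end{IEEEproof}

\textbf{Proof of Theorem~\ref{thm:large}:}
The lower bound in~\eqref{eq:large} and the upper bound in~\eqref{eq:loss} follow from Theorem~\ref{thm:ach} and $\lceil1/\mu\rceil-1<1/\mu$. The upper bound in~\eqref{eq:large} is~\eqref{eq:conv} with $\ell=\min\{M,K\}$.

For the remaining bound, let $M=K$ and $j=\lfloor\frac{1}{2\mu}+\frac12\rfloor$. Then $1\le j\le K-1$ and $j\mu\le1$. Taking $\ell=K-j$ in~\eqref{eq:conv} gives
\[
K-d(\mu)\ge\frac{K(j-j^2\mu)}{K-j^2\mu}\ge j-j^2\mu
=\frac1{4\mu}-\mu\Big(j-\frac1{2\mu}\Big)^2\ge\frac{1-\mu^2}{4\mu}.
\]

\textbf{Proof of Theorem~\ref{thm:thr}:}
Theorem~\ref{thm:ach} with $\ell=K$ gives $\delta^*=1$ for $\mu\ge1/(M-K+1)$. Conversely, \eqref{eq:conv} with $\ell=K-1$ reads
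\[
(K-1)\,\delta^*(\mu)\ge K-(M-K+1)\mu,
\]
so $\delta^*>1$ for every smaller $\mu$. For $K=2$, this line passes through the X channel point $(1/M,(M+1)/M)$ and through $(1/(M-1),1)$. Both are achievable, and memory sharing gives the segment between them.

Now suppose that the caches hold uncoded bits and that $\delta=1+\beta$ is achievable. Use~\eqref{eq:key} with $\ell=K-1$, so that $q=N-K+1$. Here $H(Z)$ is the number of bits stored outside $\cT$. Hence, in the limit, the fraction of the library stored nowhere outside $\cT$ is at most
\[
\rho=1-\frac qN\big(1-(K-1)\beta\big).
\]
A bit stored at fewer than $K$ transmitters is of this kind for some $\cT$. Counting stored copies gives
\[
\mu M\ge K\Big(1-\binom{M}{K-1}\rho\Big).
\]
Letting $N\to\infty$ and $\beta\to0$ gives $\mu\ge K/M$.

\textbf{Converse for Theorem~\ref{thm:half}:}
Take $M=K$ and $\ell=K-1$ in~\eqref{eq:conv}.

\section{Complex Channels}\label{sec:complex}
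Let the gains, inputs and noise in~\eqref{eq:model} be complex, and replace $\frac12\log P$ by $\log P$ in~\eqref{eq:ndt}. Following~\cite{compound}, we keep the symbols in $\mathbb{Z}$ and replace Lemma~\ref{lem:km} by its complex version~\cite{Kl}. It states that if $f_1,\ldots,f_L$, $L\ge2$, are linearly independent rational functions on $\mathbb{C}^m$, then for almost all $w$ and every $\epsilon>0$ there is $c>0$ such that
\[
\Big|\sum_{i=1}^{L}q_if_i(w)\Big|\ge c\,\big(\max_i|q_i|\big)^{-(L-2)/2-\epsilon}
\qquad\text{for all } q\in\mathbb{Z}^L\setminus\{0\}.
\]

Choose $Q=\lfloor P^{1/(L+4\epsilon)}\rfloor$ in place of~\eqref{eq:Q}. The minimum distance in Lemma~\ref{lem:dec} is then at least $c'\sqrt P\,Q^{-L/2-\epsilon}\ge c'Q^\epsilon$, and a receiver obtains $(1-3\epsilon)L_0/(L+4\epsilon)$ complex DoF. The placements, the cancellation identities and the independence arguments of Sections~\ref{sec:one} and~\ref{sec:two} are algebraic, and they hold over $\mathbb{C}$ without change. The complex X channel point is given in~\cite{compound}. The proof of Theorem~\ref{thm:conv} changes only by the factor $\frac12$. Therefore Theorems~\ref{thm:ach}--\ref{thm:conv} hold for complex channels too.

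\begin{thebibliography}{99}

\bibitem{CJX} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

\bibitem{real} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{compound} M.~A. Maddah-Ali, ``On the degrees of freedom of the compound MIMO broadcast channels with finite states,'' arXiv preprint, Sept. 2009.

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.

\bibitem{STS} A.~Sengupta, R.~Tandon, and O.~Simeone, ``Fog-aided wireless networks for content delivery: Fundamental latency tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017.

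\bibitem{NMA} N.~Naderializadeh, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Fundamental limits of cache-aided interference management,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017.

\bibitem{XTL} F.~Xu, M.~Tao, and K.~Liu, ``Fundamental tradeoff between storage and latency in cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, 2017.

\bibitem{HND} J.~Hachem, U.~Niesen, and S.~N. Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{GJW} T.~Gou, S.~A. Jafar, and C.~Wang, ``On the degrees of freedom of finite state compound wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.

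\bibitem{NW} U.~Niesen and P.~Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.

\bibitem{SA} I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{NMC} V.~Ntranos, M.~A. Maddah-Ali, and G.~Caire, ``Cooperation alignment for distributed interference management,'' in \emph{Proc. IEEE ISIT}, 2016.

\bibitem{CJMRS} V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013.

\bibitem{YJ} Y.~Yao and S.~A. Jafar, ``On the generic capacity of $K$-user symmetric linear computation broadcast,'' arXiv:2209.07602, 2022.

\bibitem{KM} D.~Y. Kleinbock and G.~A. Margulis, ``Flows on homogeneous spaces and Diophantine approximation on manifolds,'' \emph{Ann. of Math.}, vol.~148, pp.~339--360, 1998.

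\bibitem{MN14} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{Kl} D.~Kleinbock, ``Baker--Sprind\v{z}uk conjectures for complex analytic manifolds,'' in \emph{Algebraic Groups and Arithmetic}, Tata Inst. Fund. Res., 2004, pp.~539--553.

\end{thebibliography}

\end{document}
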